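\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\GL}{{\rm GL}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\ds}{\diamondsuit}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dsp}{\,d_{\rm spec}t}

\begin{document}

\title[Spectral reciprocity from Dirichlet twists]
{Spectral reciprocity on $\GL(4)\times\GL(2)$ from Dirichlet twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reciprocity formula of Blomer, Li and Miller
for central values of $\GL(4)\times\GL(2)$ $L$-functions. No Voronoi formula
is assumed: the one that is needed follows, for every modulus, from the
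functional equations of the Dirichlet twists and the symmetry of a Laurent
polynomial with five terms. The archimedean estimates come from Stirling's
formula. As an application, a telescoping sum of explicit test functions
shows that $L(1/2,\Pi\times\pi)\neq0$ for infinitely many Maa{\ss} forms
$\pi$ when $\Pi$ is self-dual.
\end{abstract}

\maketitle

\section{Introduction}

The main result of Blomer, Li and Miller \cite{BLM} is an identity between two
spectral averages of $L(1/2,\Pi\times\pi)$, where $\Pi$ is a fixed cusp form
on $\GL(4)$ and $\pi$ varies on $\GL(2)$. Its prototype, in which $\Pi$ is an
Eisenstein series, is due to Kuznetsov and Motohashi \cite{Mo2}. Related
identities for $L$-functions that factor have since been proved with period
integrals \cite{Nu,JN}. For cuspidal $\Pi$, the arguments we know of all
rest on the $\GL(4)$ Voronoi formula or on the machinery behind it.

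In this paper we derive the identity directly from the Kuznetsov formula and
the functional equations of the twists $L(s,\Pi\times\chi)$. We also give a
much shorter route from the identity to non-vanishing.

\subsection{The reciprocity identity}
Let $\Pi$ be a cuspidal automorphic representation of
$\GL(4,\mathbb{A}_{\mathbb{Q}})$, unramified at every prime and with trivial
central character. (The last condition is automatic if $\Pi$ is self-dual.)
Its representation parameter $(\mu,\beta)\in\mathbb{C}^4\times(\Z/2\Z)^4$
satisfies $\sum\mu_j=0$ and $\sum\beta_j=0$. For $\epsilon\in\Z/2\Z$ put
$\mathcal{E}_\epsilon(z)=e^{\pi iz/2}+(-1)^\epsilon e^{-\pi iz/2}$
and\footnote{This is the function $\G^\pm$ used in the proofs of \cite{BLM}.
In the first definition given there, the product over $j$ must be taken in
each of the two terms separately.}
\[
\G_\epsilon(z)=(2\pi)^{-4z}\prod_{j=1}^4\Gamma(z+\mu_j)
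\mathcal{E}_{\epsilon+\beta_j}(z+\mu_j),\qquad
G^\pm=\G_0\mp\G_1,\qquad \G^\pm(z)=(2\pi)^{4z}G^\pm(z).
\]
We fix $0<\delta<1/4$ such that these functions are holomorphic in
$\Re z>1/2-\delta$ (see Section \ref{tool}). Write
$\Gamma(w;t)=\Gamma(w+it)\Gamma(w-it)$, $\mathcal{C}^+(u,r)=\cos(\pi u/2)$
and $\mathcal{C}^-(u,r)=\cosh(\pi r)$, and define the kernels
\[
\K^\pm(t,r)=\cosh(\pi t)\int_{(\delta)}\G^\pm\Big(\frac{1-u}2\Big)
\mathcal{C}^\pm(u,r)\,\Gamma\Big(\frac u2;t\Big)\Gamma\Big(\frac u2;r\Big)
\frac{du}{2\pi i}
\]
and $\K^\hol(t,k)=\K^+(t,\frac{k-1}{2i})$ for $k\in2\mathbb{N}$.

We abbreviate averages over the spectrum of ${\rm SL}(2,\Z)$ by
\begin{align*}
\int^{\pm}F(\pi)\,d\pi&=\sum_{\pi\text{ Maa\ss}}
\frac{\epsilon_\pi^{(1\mp1)/2}F(\pi)}{L(1,{\rm Sym}^2\pi)}
+\frac1{2\pi}\int_\R\frac{F(E_t)\,dt}{|\zeta(1+2it)|^2},\\
\int^{\hol}F(\pi)\,d\pi&=\sum_{\pi\text{ holomorphic}}
\frac{F(\pi)}{L(1,{\rm Sym}^2\pi)}.
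\end{align*}
The sums are over cuspidal $\pi$, the sign $\epsilon_\pi$ is the parity, and
$E_t$ is the Eisenstein series with
$L(s,\Pi\times E_t)=L(s+it,\Pi)L(s-it,\Pi)$. Let $t_\pi$ denote the spectral
parameter of $\pi$, or its weight if $\pi$ is holomorphic. For
$\ds\in\{+,-,\hol\}$ set
\[
\M^\ds(s;h)=\int^\ds L(\tfrac12+s,\Pi\times\pi)h(t_\pi)\,d\pi,
\qquad \M^\ds(h)=\M^\ds(0;h).
\]
A tilde indicates that $\Pi$ is replaced by its contragredient. Finally, let
$d_{\rm spec}t=t\tanh(\pi t)\,dt/2\pi^2$.

\begin{theorem}\label{main}
Let $h$ be even, holomorphic and $O((1+|t|)^{-40})$ in $|\Im t|<40$, and
suppose that $h(\pm(n-\frac12)i)=0$ for $n=1,\dots,40$. Then
\begin{equation}\label{rec}
\M^-(h)=\widetilde\M^-(h^-)+\widetilde\M^+(h^+)+\widetilde\M^\hol(h^\hol),
\end{equation}
where
\begin{equation}\label{dual}
h^\ds(r)=\frac1{8\pi^2}\int_\R\K^\ds(t,r)h(t)\dsp .
\end{equation}
All sums and integrals here converge absolutely. Moreover, for $t,r\in\R$,
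\begin{equation}\label{Kplus}
\K^+(t,r)\ll\frac{e^{-\pi|r|/2}}{1+|t|}
\Big(1+|\G^+(\tfrac12)|\min\big(|r|^{-1},\log(2+|t|)\big)\Big).
\end{equation}
\end{theorem}

This is \cite[Theorem 1]{BLM}, without the assumption that $\Pi$ is self-dual.
The hypotheses there with any $C_1\geq40$ imply ours; evenness is left implicit
there, but is necessary. The bound for $\K^+$ is stated there without the last
factor in \eqref{Kplus}. That factor equals $1$ if $\G^+(\frac12)=0$. If
$\G^+(\frac12)\ne0$, it matters only near $r=0$, where \eqref{sharp} below
shows that it cannot be omitted.

\subsection{The balanced Voronoi formula}
The arithmetic behind \eqref{rec} is a functional equation for the series
\[
D_N^\pm(z)=\sum_{mc=N}\sum_{n\geq1}a_\Pi(n,m,1)\frac{S(\pm n,1,c)}{c}
\Big(\frac n{c^2}\Big)^{-z}\qquad(\Re z>2),
\]
where $a_\Pi$ denotes the Hecke eigenvalues of $\Pi$ and $S$ is the
Kloosterman sum.

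\begin{theorem}\label{vor}
For each $N\geq1$ the functions $D_N^\pm$ are entire, they are
$O_N((1+|z|)^{12})$ in $|\Re z-\frac12|\leq3$, and for $\epsilon\in\Z/2\Z$
\[
D_N^+(z)+(-1)^\epsilon D_N^-(z)=\G_\epsilon(1-z)
\big(\widetilde D_N^+(1-z)+(-1)^\epsilon\widetilde D_N^-(1-z)\big).
\]
\end{theorem}

This formula is due to Li and Miller, and is proved in \cite[Theorem 5]{BLM}
with automorphic distributions. Miller and Zhou \cite{MZ} deduce it from the
ordinary $\GL(4)$ Voronoi formula of \cite{MS}, which K{\i}ral and Zhou
\cite{KZ} had obtained from Dirichlet twists by means of an auxiliary double
Dirichlet series. The closest precedent for our proof is the work of Zhou
\cite{Zh}, who used Dirichlet twists directly, but only for prime moduli. We
observe that for general $N$ the contribution of each character is an Euler
product, and that its correction factor at $p$ has just five terms, however
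high the power of $p$ in $N$.

\subsection{Application: non-vanishing}

\begin{theorem}\label{nonv}
Let $\Pi$ be self-dual and let $0<\varepsilon<1/2$. For every sufficiently
large $T$ there is a Maa{\ss} cusp form $\pi$ for ${\rm SL}(2,\Z)$ with
\[
T^{1-\varepsilon}\leq t_\pi\leq T^{1+\varepsilon}
\qquad\text{and}\qquad\epsilon_\pi L(\tfrac12,\Pi\times\pi)<0 .
\]
In particular, for any $c_0$ and all large $X$, at least $c_0\log\log X$ forms
with $t_\pi\leq X$ have $L(\frac12,\Pi\times\pi)\neq0$.
\end{theorem}

This is the conclusion reached in the proof of \cite[Theorem 4]{BLM}. The
statement of that theorem also says that the forms can be taken odd. Both
there and here, this follows once the central values are known to be
non-negative, as they are for $\Pi$ of orthogonal type \cite{La}. We do not
claim oddness in the remaining cases.

\subsection{Comparison and concluding remarks}
We keep the outline of \cite{BLM}: two Kuznetsov formulae with
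Theorem~\ref{vor} between them, followed by continuation in $s$. The proof of
\eqref{Kplus} is theirs, with more care near $r=0$. However, automorphic
distributions, the ordinary Voronoi formula and hyper-Kloosterman sums no
longer occur. Since we dualize one $N$ at a time with $\Re s$ large, we need
neither Weil's bound nor the continuation of a double Dirichlet series. The
uniform estimates for Bessel functions and their derivatives are replaced by a
contour shift which we take from Motohashi \cite[\S3.3]{Mo}.

For non-vanishing, the idea of \cite{BLM} is to show that the Eisenstein term
exceeds $\M^-(h)$. There this is a comparison of $T\log T$ with $O(T)$. The
lower bound uses the Rudnick--Soundararajan method, Wirsing's theorem and a
prime number theorem for $\Pi\times\widetilde\Pi$, and the upper bound
requires a long asymptotic analysis. We add up test functions over many scales
instead. The Eisenstein terms accumulate while the dual side telescopes, so the
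simplest lower bound is enough.

\section{Standard tools}\label{tool}

Implied constants may depend on $\Pi$. The coefficients $a_\Pi$ are
multiplicative, and $a_\Pi(p^i,p^j,p^k)$ is the Schur polynomial
$s_{(i+j+k,j+k,k,0)}$ in the Satake parameters $\alpha_1,\dots,\alpha_4$ at $p$.
These have product $1$ and modulus at most $p^{1/2}$ \cite{JS}, so
$a_\Pi(n,m,1)\ll(nm^2)^{1/2+\varepsilon}$. We have
$a_{\widetilde\Pi}(n_1,n_2,n_3)=a_\Pi(n_3,n_2,n_1)=\overline{a_\Pi(n_1,n_2,n_3)}$.

Let $\chi$ be primitive modulo $q$, with Gauss sum $\tau(\chi)$ and
$\chi(-1)=(-1)^\epsilon$. By Godement and Jacquet \cite{GJ}, the function
$L(z,\Pi\times\chi)=\sum_n a_\Pi(n,1,1)\chi(n)n^{-z}$ is entire of finite
order, and
\begin{equation}\label{FE}
L(z,\Pi\times\chi)=\tau(\chi)^4q^{-4z}\,\G_\epsilon(1-z)\,
L(1-z,\widetilde\Pi\times\bar\chi).
\end{equation}
Up to a constant, $\G_\epsilon$ is a quotient of archimedean $L$-factors of
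generic unitary representations. Hence it is holomorphic in
$\Re z>\frac12-\delta$ for some $\delta>0$ \cite{JS}. In vertical strips and
away from poles, Stirling's formula gives
\begin{align}
\G_\epsilon(z)&\ll(1+|z|)^{4\Re z-2},\label{St1}\\
\Gamma(\sigma+iy;r)&\ll\big((1+|y+r|)(1+|y-r|)\big)^{\sigma-1/2}
e^{-\pi\max(|y|,|r|)}\qquad(r\in\R).\label{St2}
\end{align}
By Phragm\'en--Lindel\"of, $L(z,\Pi\times\chi)\ll_q(1+|z|)^{12}$ for
$\Re z\geq-5/2$.

The Rankin--Selberg $L$-function
\begin{equation}\label{RS}
L(z,\Pi\times\pi)=\sum_{n,m\geq1}\frac{a_\Pi(n,m,1)\lambda_\pi(n)}{(nm^2)^z}
\end{equation}
is entire, and for $\Re z\geq5/2$ the series converges absolutely, uniformly in
$\pi$. Cusp forms have $t_\pi>1$, and $O(T^2)$ of them have $t_\pi\leq T$. The
convexity bound and the usual lower bounds on the $1$-line \cite{HL,Ti} give
\begin{equation}\label{conv}
\frac{L(\frac12+s,\Pi\times\pi)}{L(1,{\rm Sym}^2\pi)}\ll t_\pi^{5/2},\qquad
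\frac{L(\frac12+s,\Pi\times E_t)}{|\zeta(1+2it)|^2}\ll t^2(1+|t|)^{1/2},
\end{equation}
locally uniformly in $\Re s\geq0$. Thus $\M^\ds(s;\cdot)$ converges absolutely
and locally uniformly there for weights that are $O(r^{-2}(1+|r|)^{-4})$.

The kernels of the Kuznetsov formula are
\[
\J_r^+=\frac{\pi i\,(J_{2ir}-J_{-2ir})}{\sinh(\pi r)},\qquad
\J_r^-=4\cosh(\pi r)K_{2ir},\qquad \J_k^\hol=2\pi i^kJ_{k-1}.
\]
We need only their Mellin transforms
\begin{equation}\label{mellin}
\gamma_r^\ds(w)=\frac12\int_0^\infty\J_r^\ds(4\pi\sqrt x)\,x^w\frac{dx}x,
\end{equation}
which converge absolutely for $0<\Re w<1/4$. By \cite[6.561.14, 6.561.16]{GR},
\[
\gamma_r^\pm(w)=\frac{\mathcal{C}^\pm(2w,r)\Gamma(w;r)}{(2\pi)^{2w}},\qquad
\gamma_k^\hol(w)=\gamma^+_{(k-1)/2i}(w)
=\frac{\pi i^k\,\Gamma(\frac{k-1}2+w)}{(2\pi)^{2w}\,\Gamma(\frac{k+1}2-w)}.
\]
With $G^\hol=G^+$, the substitution $u=2v$ therefore gives
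\begin{equation}\label{kernel}
\K^\ds(t,r)=8\pi^2\int_{(\delta/2)}G^\ds(\tfrac12-v)\,\gamma_t^-(v)\,
\gamma_r^\ds(v)\,\frac{dv}{2\pi i}.
\end{equation}

We use the Kuznetsov formula in both directions
\cite[Theorems 2.3--2.5]{Mo}. For $h$ as in Theorem \ref{main} and $n\geq1$,
\begin{equation}\label{K1}
\int^-\lambda_\pi(n)h(t_\pi)\,d\pi=\sum_{c\geq1}\frac{S(-n,1,c)}c
H\Big(\frac n{c^2}\Big),\qquad H(x)=\int_\R\J_t^-(4\pi\sqrt x)h(t)\dsp .
\end{equation}
If $\phi\in C^3(0,\infty)$ and $x^j\phi^{(j)}(x)\ll\min(x,x^{-1})$ for
$0\le j\leq3$, then
\begin{equation}\label{K2}
\sum_{c\geq1}\frac{S(\pm n,1,c)}c\,\phi\Big(\frac n{c^2}\Big)
=\sum_\ds\int^\ds\lambda_\pi(n)
\Big(\frac12\int_0^\infty\J^\ds_{t_\pi}(4\pi\sqrt x)\phi(x)\frac{dx}x\Big)d\pi,
\end{equation}
where $\ds\in\{+,\hol\}$ for the upper sign and $\ds=-$ for the lower sign.

\section{Dirichlet characters and proof of Theorem \ref{vor}}

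We start by expanding the factor $e(\bar x/c)$ in
$S(n,1,c)=\sum^*_{x\bmod c}e(nx/c)e(\bar x/c)$ into multiplicative characters.
If $c=qd$ and $\chi$ is primitive modulo $q$, the character modulo $c$ induced
by $\bar\chi$ has Gauss sum $\mu(d)\bar\chi(d)\tau(\bar\chi)$. This vanishes
unless $(d,q)=1$. In that case the Chinese remainder theorem gives
\[
\sideset{}{^*}\sum_{x\bmod c}\bar\chi(x)e(nx/c)
=\bar\chi(d)\chi(n)\tau(\bar\chi)r_d(n),
\]
where $r_d$ is the Ramanujan sum. So for all $n\in\Z$,
\[
S(n,1,c)=\sum_{qd=c}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}
\frac{\tau(\bar\chi)^2}{\varphi(q)}\,
\frac{\mu(d)\bar\chi(d)^2}{\varphi(d)}\,\chi(n)r_d(n).
\]
It follows that for $\Re z>2$,
\begin{equation}\label{chars}
D_N^+(z)+(-1)^\epsilon D_N^-(z)=\sum_{q\mid N}\frac2{\varphi(q)}
\sum_{\substack{\chi\bmod q\text{ primitive}\\ \chi(-1)=(-1)^\epsilon}}
\tau(\bar\chi)^2q^{2z-1}Z_\chi(z),
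\end{equation}
where
\[
Z_\chi(z)=\sum_{dm=N/q}\frac{\mu(d)\bar\chi(d)^2d^{2z-1}}{\varphi(d)}
\sum_{n\geq1}\frac{a_\Pi(n,m,1)\chi(n)r_d(n)}{n^z}.
\]
This is an Euler product, and it agrees with $L(z,\Pi\times\chi)$ at the primes
not dividing $N/q$. Write accordingly
$Z_\chi(z)=L(z,\Pi\times\chi)\prod_{p\mid N/q}P_p$.

\begin{lemma}\label{local}
Each $P_p$ is a Laurent polynomial in $p^{-z}$, and is unchanged by the
substitution $(z,\Pi,\chi)\mapsto(1-z,\widetilde\Pi,\bar\chi)$.
\end{lemma}

\begin{proof}
Let $E(x)=\prod_i(1-\alpha_ix)=1-e_1x+e_2x^2-e_3x^3+x^4$, and put
\[
A_k=a_\Pi(1,p^k,1),\qquad B_k=a_\Pi(1,p^{k-1},p),\qquad
F_k(x)=\sum_{j\geq0}a_\Pi(p^j,p^k,1)x^j,
\]
with $A_{-1}=B_0=0$. The numbers $e_2$ and $A_k$ are real, and $e_3=\bar e_1$.
Pieri's rule $s_{(1)}s_{(k,k)}=s_{(k+1,k)}+s_{(k,k,1)}$ reads
\begin{equation}\label{pieri}
e_1A_k=\overline{B}_{k+1}+B_k\qquad(k\geq0).
\end{equation}
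We claim that
\begin{equation}\label{three}
E(x)F_k(x)=A_k-B_kx+A_{k-1}x^2\qquad(k\geq0).
\end{equation}
Indeed, the $j$-th coefficient of $F_k$ is the symmetric polynomial
\[
f_j=\det(\alpha_i^{k+j+3},\alpha_i^{k+2},\alpha_i,1)_{i\le4}\big/
\det(\alpha_i^3,\alpha_i^2,\alpha_i,1)_{i\le4}.
\]
The same formula defines $f_{-1}=0$ and $f_{-2}=-A_{k-1}$. By linearity in the
first column,
$f_j-e_1f_{j-1}+e_2f_{j-2}-e_3f_{j-3}+f_{j-4}=0$ for $j\geq2$. Hence the
coefficient of $x^j$ in $EF_k$ is $0$ for $j\geq3$ and $A_{k-1}$ for $j=2$. For
$j=1$ it is $f_1-e_1f_0=-B_k$, by \eqref{pieri}. This proves \eqref{three}.

Now let $p^k\,\|\,N/q$ with $k\geq1$. If $p\mid q$, then $P_p=A_k$ is a real
constant, and we are done. Otherwise put $x=\chi(p)p^{-z}$ and
$y=1/(px)=\bar\chi(p)p^{z-1}$. Since $r_p(1)=-1$ and $r_p(p^j)=p-1$ for
$j\geq1$, the terms $d=1$ and $d=p$ give
\[
P_p=E(x)\Big(F_k(x)-\frac{(p-1)F_{k-1}(x)-pA_{k-1}}{(p-1)\,px^2}\Big).
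\]
Inserting \eqref{three}, and using \eqref{pieri} for $e_1A_{k-1}$ and its
conjugate $e_3A_{k-1}$, we obtain
\begin{align*}
(p-1)P_p={}&pA_{k-1}(x^2+y^2)-(pB_k+\overline B_{k-1})\,x
-(p\overline B_k+B_{k-1})\,y\\
&+(p-1)(A_k-A_{k-2}/p)+e_2A_{k-1}.
\end{align*}
The substitution interchanges $x$ and $y$ and conjugates the coefficients, so
it leaves this expression unchanged.
\end{proof}

The continuation and growth of $D_N^\pm$ now follow from \eqref{chars}. As
$\tau(\chi)^2\tau(\bar\chi)^2=q^2$, we can write \eqref{FE} as
\[
\tau(\bar\chi)^2q^{2z-1}L(z,\Pi\times\chi)=\G_\epsilon(1-z)\,
\tau(\chi)^2q^{2(1-z)-1}L(1-z,\widetilde\Pi\times\bar\chi).
\]
Multiplying by $\prod_pP_p$ and summing as in \eqref{chars} proves
Theorem~\ref{vor}. \qed

\section{Mellin transforms and proof of Theorem \ref{main}}

We need one estimate for each direction of the Kuznetsov formula. For $h$ as in
Theorem~\ref{main} and $0<\Re w\leq1$, let
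\[
h^*(w)=\int_\R\gamma_t^-(w)h(t)\dsp .
\]

\begin{lemma}\label{star}
The function $h^*$ continues holomorphically to $-9\leq\Re w\leq1$, where it
satisfies $h^*(w)\ll_h(1+|w|)^{2\Re w-39}$.
\end{lemma}

\begin{proof}
Let $R(w,t)=\Gamma(w+it)/\Gamma(1-w+it)=\pi^{-1}\Gamma(w;t)\sin\pi(w-it)$. Its
odd part in $t$ is $(\pi i)^{-1}\cos(\pi w)\sinh(\pi t)\Gamma(w;t)$. Since
$th(t)$ is odd,
\[
h^*(w)=\frac{i(2\pi)^{-2w-1}}{\cos(\pi w)}\int R(w,t)\,th(t)\,dt .
\]
We move the path from $\R$ to $\Im t=-10$, after which the integral is
holomorphic in $-10<\Re w<2$. At $w=\frac12-j$ with $0\leq j\leq9$ we have
$R(w,t)=(-1)^j\prod_{l=1}^j(t^2+(l-\frac12)^2)^{-1}$. The zeros of $h$ then make
the integrand an odd holomorphic function on $|\Im t|\leq10$, so the integral
vanishes. This cancels the zeros of $\cos(\pi w)$ and gives the continuation.

For $w=\sigma+iy$ with $|y|\geq1$ and $t=\tau-10i$, Stirling's formula gives
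\[
\frac{R(w,t)}{\cos(\pi w)}\ll(1+|\tau+y|)^{\sigma+19/2}(1+|\tau-y|)^{\sigma-21/2}
e^{\frac\pi2(|\tau-y|-|\tau+y|-2|y|)}.
\]
If $\tau y<0$ and $|\tau|\geq|y|/2$, this is $O(|\tau|^{2\sigma-1})$. Otherwise
it is $O(e^{-|y|}(1+|\tau|)^{11})$. Integration against
$th(t)\ll(1+|\tau|)^{-39}$ completes the proof.
\end{proof}

\begin{lemma}\label{decay}
Let $\Phi(v)$ be holomorphic and $O((1+|v|)^{-8})$ in
$-5/2\leq\Re v\leq\delta/2$. Suppose that
$|\Phi(v)|\leq M|v|^{-1}(1+|v|)^{-7}$ in the part where $\Re v\leq0$. Then
\[
\int_{(\delta/2)}\Phi(v)\gamma_r^\ds(v)\,dv\ll Mr^{-2}(1+|r|)^{-4}
\]
with an absolute implied constant. Here $r\in\R\setminus\{0\}$ if $\ds=\pm$,
and $r\geq12$ is an even integer if $\ds=\hol$.
\end{lemma}

\begin{proof}
Move the line to $\Re v=-5/2$. There
$\gamma_r^\ds(v)\ll(1+|v|)^6(1+|r|)^{-6}$. For $\ds=\pm$ this follows from
\eqref{St2} and $1+|r|\leq(1+|y|)(1+|y\pm r|)$, and for $\ds=\hol$ from
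$\Gamma(z+1)=z\Gamma(z)$. So the new integral is $O(M(1+|r|)^{-6})$. Poles are
crossed only for $\ds=\pm$. They lie at $v=-j\pm ir$ with $j=0,1,2$, and the
residues are
\[
\ll|\Phi(-j\pm ir)|\,e^{\pi|r|}|\Gamma(-j\pm2ir)|
\ll M|r|^{-1}(1+|r|)^{-7}(1+|r|^{-1}).\qedhere
\]
\end{proof}

For $0\leq\Re s<3$ define
\begin{equation}\label{hs}
\Phi_s^\ds(v)=h^*(v-2s)\,G^\ds(\tfrac12+s-v),\qquad
h_s^\ds(r)=\int_{(\delta/2)}\Phi_s^\ds(v)\gamma_r^\ds(v)\frac{dv}{2\pi i}.
\end{equation}
By Lemma \ref{star} and \eqref{St1}, $\Phi_s^\ds$ is holomorphic and
\begin{equation}\label{Phi}
\Phi_s^\ds(v)\ll(1+|v|)^{-39-2\Re v}\qquad
\text{in }-5/2\leq\Re v\leq\Re s+\delta/2,
\end{equation}
locally uniformly in $s$. Lemma \ref{decay} and \eqref{conv} show that
$\widetilde\M^\ds(s;h_s^\ds)$ converges absolutely and locally uniformly. Like
$\M^-(s;h)$, it is therefore continuous in $0\leq\Re s<3$ and holomorphic in
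the interior.

On $\Re v=\delta/2$ we have $G^\ds(\frac12-v)\gamma_r^\ds(v)\ll_r1$ and
$\int|\gamma_t^-(v)|\,|dv|\ll1+|t|$, by Stirling's formula. So \eqref{kernel}
and \eqref{dual} converge absolutely, and Fubini's theorem gives
$h_0^\ds=h^\ds$. To prove \eqref{rec} it now suffices to show that
\begin{equation}\label{recs}
\M^-(s;h)=\sum_{\ds\in\{+,-,\hol\}}\widetilde\M^\ds(s;h_s^\ds)
\qquad\text{for }2<\Re s<3.
\end{equation}

Fix such an $s$. By \eqref{RS} and \eqref{K1},
\begin{equation}\label{geo}
\M^-(s;h)=\sum_{n,m,c}\frac{a_\Pi(n,m,1)}{(nm^2)^{1/2+s}}\,
\frac{S(-n,1,c)}c\,H\Big(\frac n{c^2}\Big).
\end{equation}
Inverting \eqref{mellin} gives
$H(x)=2\int_{(\sigma)}h^*(w)x^{-w}\frac{dw}{2\pi i}$ for $\sigma=\delta/2$, and
hence for $|\sigma|\leq1$ by Lemma \ref{star}. In particular
$H(x)\ll\min(x,x^{-1})$ and $\sum_c|H(n/c^2)|\ll\sqrt n$. The trivial bound
$|S(-n,1,c)|\leq c$ thus shows that \eqref{geo} converges absolutely.

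The terms with $mc=N$ have $nm^2=N^2n/c^2$, so with $v=w+2s$ they add up to
\[
N^{-1-2s}\int_{(2\Re s)}h^*(v-2s)\cdot2D_N^-(\tfrac12-s+v)\frac{dv}{2\pi i}.
\]
We move the line to $\Re v=0$; on the way the integrand is holomorphic and
$O_N((1+|v|)^{12-39})$. The difference of the two equations in
Theorem~\ref{vor} is
\[
2D_N^-(\tfrac12-s+v)=\sum_\pm G^\pm(\tfrac12+s-v)\,
\widetilde D_N^\pm(\tfrac12+s-v),
\]
and on $\Re v=0$ the series on the right converge absolutely. Integrating them
term by term and summing over $N$, we find
\begin{equation}\label{geo2}
\M^-(s;h)=\sum_\pm\sum_{n,m,c}\frac{a_{\widetilde\Pi}(n,m,1)}{(nm^2)^{1/2+s}}\,
\frac{S(\pm n,1,c)}c\,\phi^\pm\Big(\frac n{c^2}\Big),
\end{equation}
where $\phi^\pm(x)=\int_{(0)}\Phi_s^\pm(v)x^v\frac{dv}{2\pi i}$. By \eqref{Phi}
this line may be moved to $\Re v=1$ or $-1$, which gives
$x^j(\phi^\pm)^{(j)}(x)\ll\min(x,x^{-1})$ for $j\leq3$. So \eqref{geo2} also
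converges absolutely, and \eqref{K2} applies to the sum over $c$. Taking the
line $\Re v=\delta/2$ and using \eqref{mellin}, we see that the resulting
spectral weights are the functions $h_s^\ds$. They are absolutely summable by
Lemma \ref{decay}, so the sum over $n,m$ can be taken inside and evaluated by
\eqref{RS}. This proves \eqref{recs}, and with it \eqref{rec}.

We finish with \eqref{Kplus}, where we may assume $t,r\geq0$. In
$\prod_j\mathcal{E}_{\beta_j}(z+\mu_j)-\prod_j\mathcal{E}_{\beta_j+1}(z+\mu_j)$
the terms $e^{\pm2\pi iz}$ cancel, leaving $O(e^{\pi|\Im z|})$. Hence
$g(w)=\G^+(\frac12-w)\cos(\pi w)$ has polynomial growth in
$-1/2\leq\Re w\leq\delta/2$. With $Q(w)=\cosh(\pi t)\Gamma(w;t)$ we have
\[
\K^+(t,r)=2\int_{(\delta/2)}g(w)Q(w)\Gamma(w;r)\frac{dw}{2\pi i}.
\]
By \eqref{St2} this is $O(e^{-3r})$, which suffices if $t\leq2r+2$.

For $t>2r+2$ and $r>0$, move the line to $\Re w=-1/2$. By \eqref{St2} the new
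integral is $O(e^{-3r}t^{-2})$, and the poles at $\pm it$ contribute
$O(e^{-3t})$. The poles at $\pm ir$ contribute
$2\sum_\pm g(\pm ir)\Gamma(\pm2ir)Q(\pm ir)$. On the segment $[-ir,ir]$ we have
$Q\ll1/t$ and $Q'/Q=2\log t+O(1)$. So this last contribution is $O(e^{-3r}/t)$
for $r\geq1$. For $r<1$ we use $2g(w)\Gamma(2w)=g(0)/w+O(1)$ to write it as
\[
\G^+(\tfrac12)\,\frac{Q(ir)-Q(-ir)}{ir}+O(1/t),
\]
and the quotient is $O(t^{-1}\min(r^{-1},\log t))$. This proves \eqref{Kplus},
the case $r=0$ following by continuity. Since $Q(0)=\pi\coth(\pi t)/t$, letting
$r\to0$ also gives
\begin{equation}\label{sharp}
\K^+(t,0)=4\pi\,\G^+(\tfrac12)\frac{\log t}t+O(1/t)\qquad(t>2).
\end{equation}
The proof of Theorem \ref{main} is complete. \qed

\section{A telescoping sum and proof of Theorem \ref{nonv}}

Fix an integer $A\geq40+5/\varepsilon$ and put $a=A+\frac12$. Implied constants
may now depend on $A$. As in \cite{GK}, we use a product of gamma functions as
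test function. For large integers $b$ let
\begin{align*}
h_b(t)&=\frac{\cosh(\pi t)\Gamma(a;t)\Gamma(b;t)}{\Gamma(a+b)\Gamma(b+1)}\\
&=\frac{\pi\,\Gamma(b)^2}{\Gamma(a+b)\Gamma(b+1)}
\prod_{l=1}^A\big(t^2+(l-\tfrac12)^2\big)
\prod_{n\geq b}\Big(1+\frac{t^2}{n^2}\Big)^{-1}.
\end{align*}
This function is positive on $\R$ and admissible in Theorem \ref{main}. The
constant in the second line is asymptotic to $\pi b^{-A-3/2}$. Hence, for
fixed $\sigma,\tau\in\R$,
\begin{equation}\label{limit}
b^{3/2}h_b(\sqrt b\,\tau-i\sigma)\longrightarrow\pi\tau^{2A}e^{-\tau^2}
\qquad(b\to\infty).
\end{equation}
For real $t$ we have $|1+(t-i\sigma)^2/n^2|\geq(1-\sigma^2/n^2)(1+t^2/n^2)$, and
$\prod_{n\geq b}(1+t^2/n^2)\geq(1+t^2/4b^2)^b\gg(1+t^2/b)^{2A}$. So
\begin{equation}\label{major}
b^{3/2}h_b(t-i\sigma)\ll_\sigma\Big(\frac{1+t^2}b\Big)^{A}
\Big(1+\frac{t^2}b\Big)^{-2A}.
\end{equation}
We apply Theorem \ref{main} to
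\[
h=\sum_{B\leq b<CB}h_b,
\]
where $B=\lfloor T^2\rfloor$ and the integer $C\geq2$ will be chosen below.

\begin{lemma}\label{upper}
We have $|\M^-(h)|\leq K$, where $K$ depends only on $\Pi$ and $A$.
\end{lemma}

\begin{proof}
The continuous dual Hahn integral \cite[(9.3.2)]{KLS} states that
\[
\frac1{2\pi}\int_0^\infty\frac{\Gamma(a;t)\Gamma(b;t)\Gamma(w;t)}{|\Gamma(2it)|^2}\,dt
=\Gamma(a+b)\Gamma(a+w)\Gamma(b+w)\qquad(a,b,w>0).
\]
As $|\Gamma(2it)|^{-2}=\frac4\pi t\sinh(\pi t)\cosh(\pi t)$, it gives
$h_b^*(w)=\frac12(2\pi)^{-2w}\Gamma(a+w)\Gamma(b+w)/\Gamma(b+1)$. The sum over
$b$ telescopes:
\[
h^*(w)=\frac{\Gamma(a+w)}{2w\,(2\pi)^{2w}}
\Big(\frac{\Gamma(CB+w)}{\Gamma(CB)}-\frac{\Gamma(B+w)}{\Gamma(B)}\Big).
\]
For $-5/2\leq\Re w\leq0$ both quotients in the bracket have modulus at most $1$.
So Lemma \ref{decay} applies to $\Phi_0^\ds$ with $M$ independent of $B$ and
$C$. The claim follows from \eqref{rec}, \eqref{hs} and \eqref{conv}.
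\end{proof}

\begin{lemma}\label{lower}
If $B$ is large, the Eisenstein term of $\M^-(h)$ is at least $\log C$.
\end{lemma}

\begin{proof}
As $\Pi$ is self-dual, this term is $\frac1{2\pi}\int_\R|f(t)|^2h(t)\,dt$ with
$f(t)=L(\frac12+it,\Pi)/\zeta(1+2it)$. We use the classical shift into the
region of absolute convergence. The function $f$ is holomorphic of polynomial
growth in $\Im t\leq0$, and we can fix $\sigma>0$ with $|f-1|\leq1/4$ on
$\Im t=-\sigma$. Use $|f|^2\geq1+2\Re(f-1)$, and move the integral of
$(f-1)h_b$ to that line. By \eqref{limit}, \eqref{major} and dominated
convergence,
\[
\int_\R|f|^2h_b\,dt\geq\int_\R h_b(t)\,dt-\frac12\int_\R|h_b(t-i\sigma)|\,dt
\sim\frac{\pi\Gamma(a)}{2b}\qquad(b\to\infty).
\]
This exceeds $2\pi/b$ for large $b$, and $\sum_{B\leq b<CB}1/b\geq\log C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonv}]
Fix $C$ with $\log C\geq K+1$. By Lemmas \ref{upper} and \ref{lower}, for large
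$T$,
\[
\sum_{\pi\text{ Maa\ss}}
\frac{\epsilon_\pi L(\frac12,\Pi\times\pi)}{L(1,{\rm Sym}^2\pi)}\,h(t_\pi)\leq-1,
\]
all terms being real. By \eqref{major} we have $h(t)\ll\min(t/T,T/t)^{2A}$ for
$t\geq1$. By \eqref{conv}, the terms with
$t_\pi\notin[T^{1-\varepsilon},T^{1+\varepsilon}]$ therefore contribute
$O(T^{5(1+\varepsilon)-2A\varepsilon})=o(1)$. So one of the remaining terms is
negative.

The intervals belonging to $T=T_0^{(1+5\varepsilon)^j}$, $j\geq0$, are disjoint,
and asymptotically $\log\log X/\log(1+5\varepsilon)$ of them lie below $X$.
Taking $\varepsilon$ small in terms of $c_0$ gives the last assertion.
\end{proof}

\end{document}
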